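\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Sv}{\mathscr{S}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gal}{\operatorname{Gal}}
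\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}

\begin{document}

\title[Special points in isogeny classes over finite fields]{Special points in isogeny classes over finite fields on Shimura varieties with parahoric level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou proved that on a Shimura variety of Hodge type with parahoric level and residually split group, every isogeny class of $\Fpbar$-points contains the reduction of a special point. We prove this over each finite field $k$, allowing the parahoric subgroup to change. Every $k$-point is isogenous over $k$ itself to a $k$-point which lifts to a special point, and any maximal torus of its group of self-isogenies can be made to lift. There is no condition on $p$ or on the ramification, and for $k=\F_p$ there is no condition on the group.

We also show that the statement is false if the level is kept fixed, and that it is false for general unramified groups.
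\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The points of a Shimura variety over a finite field are counted by sorting them into isogeny classes, and the isogeny classes are reached by reducing special points. The model for this is the theorem of Honda and Tate \cite{Ta}: after an extension of the base field and an isogeny, an abelian variety over a finite field lifts to one with complex multiplication. The corresponding statement for Shimura varieties is a main step toward the conjecture of Langlands and Rapoport \cite{LR}.

It was proved by Zink \cite{Zi} in PEL cases, see also \cite{Va}, and by Kisin \cite{Ki} for Hodge type and hyperspecial level. Zhou \cite[Theorem 1.1]{Zh} treated connected parahoric level when $p>2$, the group $G$ is tame and residually split at $p$, and $p\nmid|\pi_1(G_{der})|$. He showed that the isogeny classes have the predicted form and that each contains the reduction of a special point. This was extended to quasi-split groups, in increasing generality, by van Hoften \cite{vH}, Gleason--Lim--Xu \cite{GLX} and Kisin--Zhou \cite{KZ}. The form of the isogeny classes is now known for all Shimura data of Hodge type and all parahorics \cite{GLX}, \cite{DHKZ}.

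These lifting theorems all allow the finite field to be enlarged. For abelian varieties without extra structure, the need for this was studied by Chai, Conrad and Oort \cite{CCO}. They found an obstruction to lifting over a normal base with the given residue field, the residual reflex condition. They also proved that if the base need not be normal, then an isogeny over the given field always suffices \cite[Theorems 2.5.3 and 4.1.1]{CCO}. Our aim is to extend this last theorem to Shimura varieties.

Let $(\bG,X)$ be a Shimura datum of Hodge type, $p$ any prime, and $G=\bG_{\Q_p}$. Let $E$ be the completion of the reflex field at a place above $p$, and $\{\mu\}$ the class of the inverse of the Hodge cocharacter. For $\rmK=\rmK_p\rmK^p$ with $\rmK_p$ parahoric and $\rmK^p$ neat, let $\Sv_\rmK$ be the canonical integral model over $\Ok_E$ of \cite{PR}, \cite{DHKZ}. We will use the following condition.

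\begin{itemize}
\item[$(*)$] Every $\Q_p$-simple factor of $G_{ad}$ on which $\mu$ is non-trivial has the form $\Res_{F/\Q_p}H$, where $F/\Q_p$ is unramified, $H$ is residually split over $F$, and $\mu$ is non-trivial at only one embedding of $F$.
\end{itemize}

It holds with $F=\Q_p$ whenever $G$ is residually split. It also holds, for instance, when $G_{ad}$ is a product of Weil restrictions of split groups and $\mu$ is non-trivial on a single geometric factor.

Let $k$ be a finite extension of the residue field of $E$. A point $x\in\Sv_\rmK(k)$ gives an abelian variety $A_x$ over $k$ with tensors in its cohomology. Two $k$-points, possibly of different levels at $p$, are \emph{$k$-isogenous} if there is a quasi-isogeny over $k$ between their abelian varieties respecting this structure. Let $I_x$ be the $\Q$-group of such self-isogenies of $x$ over $\Fpbar$, let $\gamma\in I_x(\Q)$ be the Frobenius, and let $I_{x/k}$ be its centralizer. Our main result is part ii) of the following.

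\begin{thm}\label{main}
Let $x\in\Sv_\rmK(k)$.

i) The $k$-isogeny class of $x$ in $\Sv_\rmK(k)$ is
$$I_{x/k}(\Q)\backslash X_p(x)^\Phi\times (X^p(x)/\rmK^p)^\Phi,$$
where $X_p(x)$ is the union of affine Deligne--Lusztig varieties attached to $x$, $X^p(x)$ is a $\bG(\A_f^p)$-torsor, and $\Phi$ is the Frobenius of $k$.

ii) Assume that $(*)$ holds, or that $k=\F_p$. Let $T\subset I_x$ be any maximal torus containing $\gamma$. Then there is a parahoric subgroup $\rmK_p'$ and a point $x'\in\Sv_{\rmK'_p\rmK^p}(k)$ which is $k$-isogenous to $x$ and is the reduction of a special point to which the action of $T$ lifts.
\end{thm}

Part i) follows formally from the known uniformization theorem. The special point in ii) can be moved back to level $\rmK$ by a Hecke correspondence at $p$. So ii) contains the lifting theorem of \cite{Zh}, now with no restriction on $p$, on the ramification or on the parahoric. For $\bG=GSp$ it is a form of the theorem of Chai--Conrad--Oort. For $k=\F_p$ it applies to groups which are not quasi-split.

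One would like ii) to hold with $\rmK_p'=\rmK_p$ and for all quasi-split $G$, as it does over $\Fpbar$. Neither improvement is possible.

\begin{thm}\label{sharp}
Let $p$ be any prime. For suitable $\rmK^p$ and $k$, and $\rmK_p$ hyperspecial, we have the following examples.

i) For $\bG=GSp_6$, there is a $k$-isogeny class in $\Sv_\rmK(k)$ containing no reduction of a special point.

ii) For a Hilbert modular threefold, there is a point $x\in\Sv_\rmK(k)$ such that no point $k$-isogenous to $x$, at any parahoric level, is the reduction of a special point.

iii) For $\bG=GU(1,n-1)$ with $n\geq3$ odd and $p$ inert, there are $x$ and $T$ for which the conclusion of Theorem \ref{main} ii) requires an extension of $k$ of degree divisible by $n$.
\end{thm}

Examples ii) and iii) show that neither the condition on $\mu$ nor the condition on $H$ can be dropped from $(*)$. We do not claim that $(*)$ is necessary for each individual Shimura variety, and we do not know what happens if levels deeper than parahoric are allowed.

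We now describe the proof. The special lifts with an action of $T$ are governed by certain cocharacters $\lambda$ of $T$, which play the role of CM types. If the inertia average of some $\lambda$ is fixed by the Frobenius of $k$, a fixed point theorem produces $x'$. In general no such $\lambda$ exists, and one must use a lattice in the Tate module which is not stable under the Galois action. This idea comes from \cite[Chapter 4]{CCO}, where a CM $p$-divisible group is divided by a subgroup that is not stable under the complex multiplication. We carry it out for reductive groups in two steps.

1) The reduction of lattices is described by a period $t$, which is a point of $T$ over the Witt vectors of a valued field of characteristic $p$. A point $y$ of the building of $G$ over $\Q_p$ reduces to the limit of $ty$. We give a criterion for this limit to be fixed by Frobenius when $y$ is in general position. That a \emph{rational} point in general position exists follows from Steinberg's restriction theorem.

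2) For residually split classical groups we show that $\lambda$ can be chosen so that the criterion applies, after passing to a subgroup of maximal rank.

The paper is organized as follows. Section 2 fixes notation. Steps 1) and 2) occupy sections 3 and 4. Section 5 collects the known results on integral models which we use. Theorem \ref{main} is proved in sections 5 and 6, and Theorem \ref{sharp} in section 7.

\section{Preliminaries}

\subsection{}Let $C$ be a completed algebraic closure of $W(\Fpbar)[1/p]$ and $C^\flat$ its tilt. Let $F\subset C$ be a finite extension of $\Q_p$ with residue field $\F_q$ and inertia group $I$. With tensor products over $W(\F_q)$, put
$$L=F\otimes W(\Fpbar)\ \subset\ \BB=F\otimes W(\Ok_{C^\flat})\ \subset\ \LL=F\otimes W(C^\flat).$$
The $q$-Frobenius $\sigma$ acts on these rings. The fields $L$ and $\LL$ are complete and discretely valued, with value group $\Z$ and algebraically closed residue field. The map $\Ok_{C^\flat}\to\Fpbar$ induces a map $\BB\to L$, which we call \emph{specialization}.

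\subsection{}Let $T$ be a torus over $F$ and $S$ its maximal $L$-split subtorus. We set
$$V=V(T)=X_*(T)_I\otimes\R=X_*(S)\otimes\R.$$
We write $\bar\lambda\in V$ for the image of $\lambda\in X_*(T)$, and $\ell^\diamond$ for the average of the $\sigma$-orbit of $\ell\in V$. Characters of $T$ are viewed as linear forms on $V$ by restriction to $S$. The Kottwitz homomorphism $\kappa_T:T(\LL)\to X_*(T)_I$ induces the valuation map $v:T(\LL)\to V$.

The kernel $T(\LL)_0$ of $\kappa_T$ is the group of integral points of the connected N\'eron model. The special fiber of this model is the product of the reduction $\overline S$ of $S$ and a unipotent group. Let $T(\LL)_+$ be the preimage of the unipotent factor. Each $t\in T(\LL)_0$ is uniquely of the form $[s]t_+$, where $[s]$ is the Teichm\"uller lift of some $s\in\overline S(C^\flat)$ and $t_+\in T(\LL)_+$. We write $v^\flat(t)\in V$ for the image of $s$ under the valuation of $C^\flat$. These constructions are functorial in $T$, and
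$$v^\flat(\sigma t)=q\,\sigma v^\flat(t).$$
If $\widetilde T\to T$ is a surjection whose kernel is a torus, then $\widetilde T(\LL)_0\to T(\LL)_0$ is surjective, by the surjectivity of the Kottwitz map of the kernel. Hence so is $\widetilde T(\LL)_+\to T(\LL)_+$.

\subsection{}Let $G$ be a connected reductive group over $F$. It is \emph{residually split} if it has the same rank over $F$ and over $L$. In that case $G$ is quasi-split, and the reductive quotients of its parahoric group schemes are split.

We write $\B(G,-)$ for the extended building, and refer to \cite{KP} for Bruhat--Tits theory. For a point $y$, let $\G_y$ be the stabilizer group scheme and $\G_y^\circ$ the parahoric. We have $\B(G,\LL)^\sigma=\B(G,F)$. Indeed a $\sigma$-stable facet is a $C^\flat$-point of an affine flag variety fixed by a power of Frobenius, so it lies in $\B(G,L)$, and unramified descent applies. With the usual convention, tori act on apartments through $-v$. Thus if $o$ is a point of an apartment and $u$ is a vector, then $o+u$ is fixed by every element which fixes $o$ and lies in the parabolic subgroup with roots $\alpha(u)\geq0$.

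\begin{lemma}\label{opposite}
Let $\mathsf G$ be a connected reductive group over $\F_q$. Every Borel subgroup $\mathsf B^-$ of $\mathsf G_{\Fpbar}$ is opposite to a Borel subgroup defined over $\F_q$.
\end{lemma}

\begin{proof}
We may assume $\mathsf G$ is semisimple and simply connected. Consider the irreducible representation whose highest weight is the sum of the fundamental weights. Let $\xi$ be an eigenvector for a rational Borel subgroup $\mathsf B$, and let $\phi$ be an eigenvector for $\mathsf B^-$ in the dual. The highest weight is regular, so $\phi(g\xi)\neq0$ exactly when $g\mathsf Bg^{-1}$ is opposite to $\mathsf B^-$. It is also $q$-restricted, so the representation remains irreducible under $\mathsf G(\F_q)$ by \cite[Theorem 13.3]{St}. Thus the vectors $g\xi$ with $g\in\mathsf G(\F_q)$ span, and $\phi$ is non-zero on one of them.
\end{proof}

\section{Specialization in the building}

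\subsection{}Let $T\subset G$ be a maximal torus over $F$ and $r\geq1$ an integer.

\begin{definition}\label{good}
A vector $\ell\in V(T)$ is \emph{$r$-good} for $G$ if there exist $y\in\B(G,F)$ and $g_0\in G_{sc}(L)$ with the following properties.

1) The element $g_0^{-1}c\,\sigma^r(g_0)$ fixes $y$ for every $c\in T(L)$ with $v(c)=\sum_{i=0}^{r-1}\sigma^i(\ell-\ell^\diamond)$.

2) For every $t\in T(\LL)_0$ with $v^\flat(t)\in\R_{>0}\,(1-q\sigma)^{-1}\ell$, there is $g\in G_{sc}(\BB)$ specializing to $g_0$ such that $ty=gy$.
\end{definition}

In section 6, condition 2) will say that the level structure $y$ on a special point reduces to $g_0y$, and condition 1) that $g_0y$ is rational over the field with $q^r$ elements.

\begin{lemma}\label{formal}
i) If $\ell$ is $r$-good, then so is $\sigma\ell$.

ii) If $\ell$ is $r$-good for a connected reductive $F$-subgroup $H$ with $T\subset H\subset G$, then it is $r$-good for $G$.

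iii) If $\sigma^r\ell=\ell$, then $\ell$ is $r$-good.

iv) Let $G_{ad}=G_1\times\dots\times G_n$. Suppose the image of $\ell$ is $r$-good for each $G_i$, and its image in $V(G/G_{der})$ is fixed by $\sigma^r$. Then $\ell$ is $r$-good.

v) Let $G=\Res_{F'/F}G'$ and $T=\Res_{F'/F}T'$, where $F'/F$ has residue degree $f$ dividing $r$. Write $V(T)=\bigoplus_{j=0}^{f-1}\sigma^jV(T')$. If $\ell\in V(T')$ is $(r/f)$-good for $G'$, then it is $r$-good for $G$.
\end{lemma}

\begin{proof}
For i), replace $g_0$ by $\sigma(g_0)$.

For ii), let $(y,g_0)$ be given for $H$. The stabilizer of $y$ in $H(\LL)$ is a bounded $\sigma$-stable subgroup of $G(\LL)$. The group generated by it and $\sigma$ has bounded orbits on $\B(G,\LL)$, so it fixes a point $y'$. This point lies in $\B(G,F)$, and we use $y'$ and the image of $g_0$.

In iii) we have $v(c)=0$, so $c$ and $t$ act trivially on the building of $T$. Thus $\ell$ is $r$-good for $T$, and we apply ii).

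In iv) the hypothesis shows that $c$, like $t$ and $G_{sc}(\LL)$, acts trivially on the central factor of the building. So we may take any $y\in\B(G,F)$ above the given points for the $G_i$, and the product of the given elements $g_0$.

For v), use $1,\sigma,\dots,\sigma^{f-1}$ to identify $G(\LL)$ and its building with $f$ copies of those of $G'$. Each component of $(1-q\sigma)^{-1}\ell$ is a positive multiple of $(1-q^f\sigma^f)^{-1}\ell$. Each component of $\sum_{i<r}\sigma^i(\ell-\ell^\diamond)$ is the corresponding sum for $T'$, $\sigma^f$ and $r/f$. We therefore take $y$ and $g_0$ diagonal.
\end{proof}

\subsection{}\label{linear}Now let $G$ be adjoint and $e\geq1$ an integer. We say $T$ is \emph{$e$-linear} if $G$ has a central extension $\widetilde G$ by an induced torus with the following property. If $\widetilde T$ is the preimage of $T$, then the centralizer $\widetilde M\subset\widetilde G_L$ of the maximal split subtorus of $\widetilde T_L$ is a product of groups $\Res_{L'/L}GL_m$ with $m[L':L]\leq e$.

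Assume this. Since $\widetilde T_L$ is elliptic in $\widetilde M$, it is a product of tori $\Res_{L''/L}\Gm$ for field extensions $L''/L'$ of degree $m$. The valuations of the fields $L''$ define the unique point of the reduced building of $\widetilde M$ fixed by $\widetilde T(L)$. Its preimage in $\B(Z_G(S),L)\subset\B(G,L)$ is a $\sigma$-stable affine space under $V$, on which $T(L)$ acts through $-v$. We choose a $\sigma$-fixed point $o$ in it.

The group $1+\mathfrak m_{L''}$ lies in the Moy--Prasad subgroup of $GL_m(L')$ of depth $1/[L'':L]$ at this point, and the same holds over $\LL$. Therefore
\begin{equation}\label{depth}
\widetilde T(\LL)_+\subset\widetilde M(\LL)_{o,1/e}\subset\widetilde G(\LL)_{o,1/e}.
\end{equation}
The maximally split maximal tori of $\widetilde G_L$ are induced, so these filtrations have their usual properties for every $p$; see \cite[\S13.2]{KP}. Let $\mathsf G$ be the reductive quotient of the special fiber of $\G^\circ_o$. It contains $\overline S$.

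\begin{prop}\label{key}
Let $T$ be $e$-linear. Let $u\in X_*(S)\otimes\Q$ satisfy $u^\diamond=0$, and put $\ell=\sigma u-u$. Assume:

a) $|\alpha(u)|\leq 1/e$ and $\alpha(\ell)\in\frac1e\Z$ for every root $\alpha$ of $T$ in $G$.

b) $u$ and $\sigma u$ are conjugate under $\mathsf G(\Fpbar)$.

\noindent Then $\ell$ is $r$-good for every $r$. Condition b) holds if $G$ is residually split.
\end{prop}

\begin{proof}
The last assertion holds because $\mathsf G$ is then split. Let $z=o+u$. Let $N\subset G_L$ be the unipotent subgroup with roots $\alpha(u)<0$; we also view it in $G_{sc}$.

\textit{Step 1}: We show that $\omega=(1-q\sigma)^{-1}\ell$ is positive on the roots of $N$. From $(1-q\sigma)^{-1}=-\sum_{i\geq1}q^{-i}\sigma^{-i}$ we get
\begin{equation}\label{omega}
-q\,\omega=(q-1)\sum_{i\geq1}q^{-i}(u-\sigma^{-i}u).
\end{equation}
Let $\alpha(u)>0$. Since $\sigma$ permutes the roots, viewed as linear forms on $V$, a) shows that $\alpha(\sigma^{-i}u)$ is congruent to $\alpha(u)$ modulo $\frac1e\Z$ and is at most $1/e$. Hence $\alpha(\sigma^{-i}u)\leq\alpha(u)$. The inequality is strict for some $i\geq1$ because $u^\diamond=0$. By (\ref{omega}) we get $\alpha(\omega)<0$, which is the claim for the root $-\alpha$.

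\textit{Step 2}: We find $h\in N(L)$ fixing $o$ such that $hz\in\B(G,F)$. Let $\mathsf P$ and $\mathsf P^-$ be the parabolic subgroups of $\mathsf G_{\Fpbar}$ defined by $u$ and $-u$. Choose opposite Borel subgroups $\mathsf B\subset\mathsf P$ and $\mathsf B^-\subset\mathsf P^-$ containing $\overline S$. By Lemma \ref{opposite} there is a rational Borel subgroup $\mathsf B'$ opposite to $\mathsf B^-$; it is conjugate to $\mathsf B$ under $\mathsf B^-$.

Lift a rational maximal torus of $\mathsf B'$ to a torus $\mathcal S'\subset\G_o^\circ$ over $\Ok_F$. Let $u'\in X_*(\mathcal S')\otimes\Q$ be the $\mathsf B'$-dominant conjugate of $u$. By b) it is fixed by $\sigma$, so $y=o+u'$ lies in $\B(G,F)$.

Cocharacters of $\G^\circ_o$ over $\Ok_L$ which are conjugate in $\mathsf G$ are conjugate under $\G_o^\circ(\Ok_L)$. So some $g_1\in\G^\circ_o(\Ok_L)$ carries $u$ to $u'$, and $y=g_1z$. Its image $\bar g_1\in\mathsf G(\Fpbar)$ satisfies $\bar g_1\mathsf P\bar g_1^{-1}\supset\mathsf B'$, hence $\bar g_1\in\mathsf B^-\mathsf P$. Thus $\bar g_1$ lies in the open cell defined by $u$. The kernel of the map from the special fiber of $\G_o^\circ$ to $\mathsf G$ is smooth, connected and unipotent. So $g_1$ lies in the open cell of $\G^\circ_o$ defined by $u$; see \cite[2.1.8, 2.1.9, 2.1.12]{CGP}. That is, $g_1=hh'$ with $h,h'\in\G_o^\circ(\Ok_L)$, where $h\in N(L)$ and $h'$ lies in the parabolic with roots $\alpha(u)\geq0$. Then $h'$ fixes $z$, and $y=hz$.

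\textit{Step 3}: We check Definition \ref{good} for $y$ and $g_0=h^{-1}$. In 1) we have $v(c)=\sigma^ru-u$, so $c\,\sigma^r(z)=z$. Hence
$$g_0^{-1}c\,\sigma^r(g_0)\,y=hc\,\sigma^r(z)=y.$$

Now let $t=[s]t_+$ be as in 2). The group $\widetilde G(\LL)_{o,1/e}$ fixes $z$, because by a) an affine root which is at least $1/e$ at $o$ is non-negative at $z$. It is normalized by $h$, so it also fixes $y$. By (\ref{depth}), $t_+$ fixes $y$. As $[s]$ fixes $z$, we get
$$ty=[s]hz=gy,\qquad g=\big([s]h[s]^{-1}\big)h^{-1}.$$
Write $h=\exp(\sum X_\alpha)$, with $X_\alpha$ in the weight spaces of $S$ on $\operatorname{Lie}N$. Then $[s]h[s]^{-1}=\exp(\sum[\alpha(s)]X_\alpha)$. By Step 1 each $\alpha(s)$ lies in the maximal ideal of $\Ok_{C^\flat}$. So $g\in N(\BB)$, and $g$ specializes to $h^{-1}$.
\end{proof}

\section{Classical groups}

\subsection{}We call $G$ \emph{classical} if its simple factors have type $A$, $B$, $C$ or $D$ and none is a triality form. Central cocharacters are counted as minuscule.

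Let $\theta\in X_*(T)_I$ have image $\ell\in V$. We say $\theta$ is \emph{$r$-integral} for $G$ if there is $\delta\in X_*(T)_I$ whose image in $V$ is $r\ell^\diamond$, and whose image in $\pi_1(G)_I$ is that of $\sum_{i=0}^{r-1}\sigma^i\theta$. This property passes to the factors of $G_{ad}$. In the setting of Lemma \ref{formal} v), it passes from $(G,r)$ to $(G',r/f)$ by taking the first component of $\delta$.

\begin{prop}\label{classical}
Let $G$ be adjoint, classical and residually split over $F$. Let $\lambda_1,\dots,\lambda_m\in X_*(T)$ be minuscule, and suppose their sum is $r$-integral. Then there are conjugates $\lambda_i'$ of $\lambda_i$ under the absolute Weyl group such that $\sum\bar\lambda_i'$ is $r$-good and has the same $\sigma$-average as $\sum\bar\lambda_i$. They can be chosen in terms of the $\lambda_i$, $r$ and the root datum of $(G,T)$ with its Galois action.
\end{prop}

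The last assertion will be clear from the choices made below. The proof takes up \S\ref{red}--\S\ref{spin}.

\subsection{}\label{red}We first reduce to elliptic tori in simple groups. Let $M$ be the centralizer of the maximal $F$-split subtorus of $T$. It is a classical residually split Levi subgroup in which $T$ is elliptic. So its Weyl group does not change the averages $\bar\lambda_i^\diamond$.

The cocharacter lattice of a maximally split maximal torus of $G$ has a Galois-stable basis, on which the Galois orbits are inertia orbits. Hence $\sigma$ acts trivially on $\pi_1(M)_I$. It follows that $\delta-r\sum\lambda_i$ is torsion in $\pi_1(M)_I$, and it maps to $0$ in $\pi_1(G)_I$. The kernel of $\pi_1(M)\to\pi_1(G)$ is a permutation module, so the kernel of $\pi_1(M)_I\to\pi_1(G)_I$ is torsion free. Thus $\sum\lambda_i$ is $r$-integral for $M$.

By Lemma \ref{formal} ii) and iv) we may replace $G$ by a simple factor of $M_{ad}$. This has the form $\Res_{F'/F}G'$ with $F'/F$ totally ramified and $G'$ absolutely simple and residually split. A minuscule cocharacter of $\Res_{F'/F}T'$ is a sum of inertia conjugates of minuscule cocharacters of $T'$, one for each embedding of $F'$, and the Weyl group moves these independently. By Lemma \ref{formal} v) we may therefore assume that $G$ is absolutely simple and $T$ is anisotropic. All $\sigma$-averages are then zero.

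The possible sums $\sum\lambda_i'$ are the weights of a tensor product of minuscule representations of the dual group. So they include every minuscule coweight whose class in $\pi_1(G)$ is that of $\sum\lambda_i$. We must show that one such coweight $\lambda$ has $r$-good image $\bar\lambda$. If the class is trivial we take $\lambda=0$, so assume it is not. The integrality hypothesis now reads:
\begin{equation}\label{int}
\text{$r\lambda$ has the same image in $\pi_1(G)_I$ as some $\delta\in X_*(T)$ with $\bar\delta=0$.}
\end{equation}

\subsection{}Let $G=PGL_n$. Then $T$ comes from a field extension of degree $n=ef$. The $n$ coordinates fall into $f$ inertia orbits of size $e$, indexed by $a\in\Z/f$ and permuted cyclically by $\sigma$. We may take for $\lambda$ any vector in $\{0,1\}^n$ with a given sum $d$.

A vector representing $\delta$ has the same sum on each orbit, so (\ref{int}) gives $f\mid rd$. Choose $\lambda$ with sum $\lfloor(a+1)d/f\rfloor-\lfloor ad/f\rfloor$ on the orbit $a$. This function of $a$ has period $r$, so Lemma \ref{formal} iii) applies.

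\subsection{}In the remaining cases $G$ is the adjoint group of a symplectic, special orthogonal or ramified unitary group. Let $\Sigma=\{\pm\epsilon_1,\dots,\pm\epsilon_n\}$ be the set of non-zero weights of the preimage of $T$ on the standard representation and its dual. In the unitary case the $\epsilon_i$ are the weights of the standard representation. We have
$$V=\{\text{odd functions }\Sigma/I\to\R\},\qquad \bar\lambda(a)=\frac1{|a|}\sum_{\epsilon\in a}\langle\epsilon,\lambda\rangle .$$
In the unitary case this uses that the center is anisotropic over $L$. Let $\epsilon^\vee$ be the vector with coordinates $\pm1$ at $\pm\epsilon$ and $0$ elsewhere.

We call a Galois orbit in $\Sigma$ a \emph{cycle}. As $T$ is anisotropic, every cycle is stable under $-1$. A cycle is \emph{ramified} if $-1$ preserves its inertia orbits; every element of $V$ vanishes on such a cycle. In any other cycle the inertia orbits have a common size $e$, and can be indexed by $\Z/2f$ so that $\sigma$ acts by $a\mapsto a+1$ and $-1$ by $a\mapsto a+f$. We then say the cycle has \emph{type} $(e,f)$.

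\begin{lemma}\label{jump}
Suppose no cycle is ramified, and let $\epsilon$ lie in a cycle of type $(e,f)$ with $e$ maximal. Then the image $\ell$ of $\epsilon^\vee$ in $V$ is $r$-good.
\end{lemma}

\begin{proof}
Let $\widetilde G$ be $SO_{2n+1}$ in type $B$, and the connected group of similitudes otherwise. Over $L$, the weight spaces of the maximal split subtorus are isotropic, apart from a line in type $B$. So $\widetilde M$ is a product over the pairs $\pm a$ of inertia orbits of groups $GL_{|a|}$, or $\Res_{L'/L}GL_{|a|/2}$ with $[L':L]=2$ in the unitary case, and possibly a factor $\Gm$. Hence $T$ is $e$-linear.

Index the cycle so that $\epsilon$ lies in the orbit $0$. Let $u(a)=-1/2e$ for $0\leq a<f$ and $u(a)=1/2e$ for $f\leq a<2f$, and let $u$ vanish on the other cycles. Then $\sigma u-u=\ell$. Each root is an element of $\Sigma$ or a sum of two, so Proposition \ref{key} applies.
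\end{proof}

Suppose $G$ is orthogonal and the allowed coweights are the $\epsilon^\vee$. If there is a ramified cycle, we take $\epsilon$ in it and get $\bar\lambda=0$. Otherwise we use Lemma \ref{jump}.

Suppose $G$ is unitary. Then $\lambda$ may be any sum of $d$ distinct $\epsilon_i^\vee$, for a given $d$ with $0<d<n$. An index $i$ in a ramified cycle contributes $0$ to $\bar\lambda$. Since the unitary group is ramified, each inertia orbit contains as many weights $\epsilon_i$ as weights $-\epsilon_j$. So the other indices can be grouped in pairs $\{i,j\}$ with $\epsilon_i$ and $-\epsilon_j$ in the same orbit, and each pair contributes $0$. If there is a ramified cycle, or if $d$ is even, we can thus arrange $\bar\lambda=0$. Otherwise we take one index in a cycle with $e$ maximal, together with $(d-1)/2$ pairs not containing it, and use Lemma \ref{jump}.

\subsection{}\label{spin}It remains to treat type $C$ and the spin coweights in type $D$. Here $\lambda$ is an odd function $\Sigma\to\{\pm\frac12\}$. In type $C$ it is arbitrary. In type $D$ the \emph{parity} of the number of $i$ with $\langle\epsilon_i,\lambda\rangle<0$ is prescribed.

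If some cycle has type $(e,f)$ with $e$ odd, then $r$ is even. Indeed, for $r$ odd the coordinates of $\delta$ in (\ref{int}) lie in $\frac12+\Z$, and a sum of $e$ of them cannot vanish.

Ignoring the parity for the moment, we choose $\lambda$ on each cycle as follows.
\begin{itemize}
\item[1)] On a ramified cycle $\lambda$ is arbitrary, and $\bar\lambda=0$.
\item[2)] If $e$ is even, we arrange $\bar\lambda=0$.
\item[3)] If $e$ and $f$ are odd, we arrange $\bar\lambda(a)=(-1)^a/2e$. This is fixed by $\sigma^r$.
\item[4)] If $e$ is odd and $f$ is even, put $u(a)=0$ for $a$ even. For $a$ odd put $u(a)=1/2e$ if $0<a<f$, and $u(a)=-1/2e$ if $f<a<2f$. Then $\sigma u-u$ is an odd function with values $\pm1/2e$, and we arrange $\bar\lambda=\sigma u-u$.
\end{itemize}

The cycles decompose the standard representation into an orthogonal sum of $F$-subspaces $W$. Let $H\subset G$ be the connected stabilizer of these subspaces. Then $H_{ad}$ is the product of the adjoint groups of the $Sp(W)$ or $SO(W)$. Only orthogonal $W$ of dimension two contribute to $V(H/H_{der})$, and these are not in case 4). By Lemma \ref{formal} ii), iii) and iv), $\bar\lambda$ is $r$-good provided that in case 4) the vector $\sigma u-u$ is $r$-good for the adjoint group of $Sp(W)$ or $SO(W)$.

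For this we apply Proposition \ref{key}. The torus is $e$-linear with $\widetilde M=GL_e^f\times\Gm$, and a) is clear. Condition b) holds for the split group $Sp(W)$. The group $SO(W)$ is not residually split, and we check b) directly.

Write $W\otimes L=\bigoplus_{a\in\Z/2f}W_a$. By \cite{BT}, the point $o$ corresponds to a $\sigma$-invariant additive norm on $W\otimes L$. By its construction in \S\ref{linear}, this is a direct sum of norms on the $W_a$, each a translate of the valuation of a field of degree $e$ over $L$. The values on $W_a$ form a coset of $\frac1e\Z$, which determines the normed space $W_a$ up to isometry. Since $\sigma W_a=W_{a+1}$, all the $W_a$ are isometric.

For $a'\neq a,a+f$, an isometry $W_a\cong W_{a'}$ gives a map $SL_2\to SL(W_a\oplus W_{a'})\to SO(W)_L$ under which $SL_2(\Ok_L)$ fixes $o$. Its Weyl element exchanges the coordinates $a$ and $a'$ of $V$. So $\mathsf G(\Fpbar)$ induces on $V$ all signed permutations of $f$ coordinates with an even number of sign changes. Both $u$ and $\sigma u$ have $f/2$ coordinates equal to $0$ and $f/2$ equal to $\pm1/2e$. Hence they are conjugate.

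Finally suppose we are in type $D$ and the parity is wrong. If there is a ramified cycle, we change one sign there, which does not affect $\bar\lambda$. If there is a cycle with $e$ odd, we replace $\bar\lambda$ by $\sigma\bar\lambda$ on that cycle. This changes $e\sum_{a=0}^{f-1}\bar\lambda(a)$ by $\pm1$, so it changes the parity, and the argument above still applies by Lemma \ref{formal} i). Otherwise all cycles are in case 2). We then change one sign in a cycle with $e$ maximal and use Lemma \ref{jump}. This proves Proposition \ref{classical}.\qed

\subsection{}From now on the base field is $\Q_p$.

\begin{thm}\label{local}
Let $G$ be classical and let $\{\mu\}$ be a minuscule class satisfying $(*)$, whose field of definition has residue field contained in $\F_{p^r}$. Let $T\subset G$ be a maximal torus, and let $\lambda_0\in X_*(T)$ be an $r$-integral member of $\{\mu\}$. Then there is $\lambda\in X_*(T)$ in $\{\mu\}$ with $\bar\lambda^\diamond=\bar\lambda_0^\diamond$ such that $\bar\lambda$ is $r$-good for every $\Q_p$-embedding $T\to G$ which is geometrically conjugate to the given one.
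\end{thm}

\begin{proof}
Some lift of $\sigma^r$ to the Galois group fixes $\{\mu\}$. So $\sigma^r$ fixes the image of $\bar\lambda_0$ in $V(G/G_{der})$, and by Lemma \ref{formal} iv) we may choose $\lambda$ separately on each simple factor of $G_{ad}$. If $\mu$ is trivial on a factor, Lemma \ref{formal} iii) applies. On a factor $\Res_{F/\Q_p}H$ as in $(*)$, the one embedding of $F$ which supports $\mu$ is fixed by $\sigma^r$. Hence $[F:\Q_p]$ divides $r$, and we apply Lemma \ref{formal} v) and Proposition \ref{classical}. Geometrically conjugate embeddings give the same root datum with Galois action, so one $\lambda$ serves for all of them.
\end{proof}

\section{Shimura varieties}

\subsection{}We return to the notation of the introduction. The group $G$ is classical by \cite[2.3.8]{De}. Fix a Hodge embedding, and let $U$ be the dual of the symplectic space. Choose tensors in $U^\otimes$ whose stabilizer is $\bG$. We have normalized $\mu$ so that it defines the Hodge filtration on $U$, with weights $0$ and $1$.

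Let $\rmK_p=\G(\Z_p)$ for a parahoric group scheme $\G$. A point $x\in\Sv_\rmK(\Fpbar)$ has an abelian variety up to isogeny $A_x$, with a polarization up to scalars and with tensors in its prime-to-$p$ \'etale and its crystalline cohomology. An \emph{isogeny} of points is a quasi-isogeny respecting these. Let $X^p(x)$ and $P(x)$ be the sets of tensor-preserving isomorphisms
$$U\otimes\A_f^p\xrightarrow\sim H^1_{\acute et}(A_x,\A_f^p),\qquad U\otimes L\xrightarrow\sim H^1_{cris}(A_x)[1/p].$$
They are torsors under $\bG(\A_f^p)$ and $G(L)$. The point $x$ has a level structure $\varepsilon_x\in X^p(x)/\rmK^p$, and its $\G$-shtuka gives a coset $\Lat_x\in P(x)/\G(\Ok_L)$. All these data are compatible with Galois conjugation over the residue field of $E$.

In a trivialization $\eta\in P(x)$ the Frobenius $\varphi$ has the form $b_\eta\sigma$ with $b_\eta\in G(L)$. Let $X_p(x)\subset P(x)/\G(\Ok_L)$ be defined by the condition
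$$b_\eta\in\G(\Ok_L)\,\sigma(\Adm(\{\mu\}))\,\G(\Ok_L).$$
This condition implies that $\kappa_G(b_\eta)$ is the image of $\sigma\mu$ in $\pi_1(G)_I$. By \cite{He} it also implies $[b_\eta]\in B(G,\{\mu\})$.

Let $Sh_{\rmK^p}$ be the Shimura variety with infinite level at $p$. A point $s\in Sh_{\rmK^p}(\overline L)$ identifies $H^1_{\acute et}(A_s,\Q_p)$ with $U_{\Q_p}$. So a lattice $\Lambda\subset U_{\Q_p}^m$ determines an abelian variety $A_{s,\Lambda}$, up to prime-to-$p$ isogeny, isogenous to $A_s^m$. If $A_s$ has good reduction, then $s$ reduces to a point of $\Sv_\rmK(\Fpbar)$ for every parahoric $\rmK_p$, and these points are canonically isogenous.

The following summarizes the construction of the models and the uniformization of isogeny classes. See \cite[\S\S4.5--4.7, 4.10]{PR} and \cite[Corollary 6.3]{GLX} for connected parahorics, and \cite[\S4]{DHKZ} in general.

\begin{thm}\label{models}
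Let $x\in\Sv_\rmK(\Fpbar)$.

i) The map $(x',\iota)\mapsto(\Lat_{x'},\varepsilon_{x'})$ is a bijection from the set of points $x'\in\Sv_\rmK(\Fpbar)$ equipped with an isogeny $\iota:x'\to x$ onto $X_p(x)\times X^p(x)/\rmK^p$.

ii) Consider a weakly admissible filtration of $H^1_{cris}(A_x)\otimes\overline L$ defined by a cocharacter in $\{\mu\}$. It is the Hodge filtration of some $s\in Sh_{\rmK^p}(\overline L)$ with good reduction, via an isogeny from the reduction of $s$ to $x$ which respects the $\rmK^p$-level structures.

iii) If $x$ is the reduction of $s$ and $\Lambda\subset U^m_{\Q_p}$ is a $\G$-stable lattice, then the Dieudonn\'e module of the reduction of $A_{s,\Lambda}$ is $\Lat_x(\Lambda\otimes\Ok_L)$.
\end{thm}

Part ii) is the uniformization map on the generic fiber, combined with the fact that the period map of a local Shimura variety reaches every weakly admissible point over $\overline L$.

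\subsection{}\label{rational}Now let $x\in\Sv_\rmK(k)$ with $k=\F_{p^r}$. The Frobenius $\Phi\in\Gal(\Fpbar/k)$ acts on $H^1_{cris}(A_{x,\Fpbar})[1/p]$ as $\gamma^{-1}\varphi^r$. It acts on $X^p(x)$ and $P(x)$ by transport of structure, on the latter by $\eta\mapsto\gamma^{-1}\varphi^r\eta\,\sigma^{-r}$.

\begin{lemma}\label{descent}
Let $x'$ be an $\Fpbar$-point of level $\rmK'_p\rmK^p$, with $\rmK'_p$ parahoric, and let $\iota:x'\to x$ be an isogeny. Then $x'$ and $\iota$ are defined over $k$ if and only if the cosets $\Lat_{x'}\subset P(x)$ and $\varepsilon_{x'}\subset X^p(x)$ are stable under $\Phi$.
\end{lemma}

\begin{proof}
The cosets attached to the conjugate pair $(\Phi x',\Phi\iota)$ are the $\Phi$-translates of those attached to $(x',\iota)$. By Theorem \ref{models} i) with base point $x'$, a pair is determined by its cosets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
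Combine Theorem \ref{models} i) with Lemma \ref{descent}. Two $k$-isogenies from a given $x'$ to $x$ differ by an element of $I_{x/k}(\Q)$.
\end{proof}

\subsection{}We need two results of Kisin, Madapusi Pera and Shin. The second goes back to \cite{LR}, and is proved in \cite[\S9]{Zh} in the residually split case.

\begin{thm}[{\cite[Theorem 6, Corollary 1.1.17]{KMS}}]\label{KMS}
i) The group $I_x$ is connected and reductive, of the same rank as $\bG$.

ii) Let $H$ be a quasi-split group over a finite unramified extension $F$ of $\Q_p$, let $\{\mu\}$ be minuscule, and let $[b]\in B(H,\{\mu\})$. Then every maximal $F$-torus of $J_b$ has a cocharacter in $\{\mu\}$ whose Galois average is the Newton cocharacter of $b$.
\end{thm}

Part ii) for general $F$ is the case of $\Q_p$ applied to $\Res_{F/\Q_p}H$ and $(\mu,1,\dots,1)$. By i), the semisimple element $\gamma$ lies in a maximal torus of $I_x$, so tori $T$ as in Theorem \ref{main} exist.

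\section{Lifting to special points}

\subsection{}\label{special}Fix $x$ and $T$ as in Theorem \ref{main} ii), without assuming $(*)$ or $k=\F_p$ for now. We also write $T$ for $T_{\Q_p}$. Each $\eta\in P(x)$ makes $T_L$ a maximal torus of $G_L$. The Newton cocharacter is $\nu=v(\gamma)/r\in V(T)$. Put
$$\Omega=\{\lambda\in X_*(T)\mid \lambda\in\{\mu\},\ \bar\lambda^\diamond=\nu\}.$$

Let $\lambda\in\Omega$. We attach a special point to it, as in \cite[\S2.2]{Ki}. The filtration defined by $\lambda$ is weakly admissible. Indeed its Harder--Narasimhan filtration is $T$-stable, and the sum of the weights of a $T$-stable subisocrystal is Galois invariant, so it pairs equally with $\lambda$ and $\nu$. Let $s$ be the point given by Theorem \ref{models} ii).

As $T$ preserves the Hodge filtration, its action lifts to $A_s$ up to isogeny. It fixes the tensors, so on Betti cohomology it is a maximal torus of $\bG$. This torus commutes with the Mumford--Tate group and therefore contains it. Thus $s$ is special.

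The action on $H^1_{\acute et}(A_s,\Q_p)=U_{\Q_p}$ gives a $\Q_p$-embedding $j_s:T\to G$. By the crystalline comparison it is geometrically conjugate to the embeddings given by $P(x)$. In the next two propositions we view $T$ in $G$ through $j_s$.

\subsection{}We now compute the reductions of the Hecke translates of $s$. The description of reduction by a period matrix follows \cite[\S1.2]{Ki} and \cite[\S5]{Zh}. What we need in addition is its valuation.

\begin{prop}\label{period}
Let $\ell=\sigma\bar\lambda$. There exist a $T$-equivariant $\eta\in P(x)$ and an element $t\in T(\LL)_0$ such that:

i) $b_\eta\in T(L)$ and $v(b_\eta)=\ell$.

ii) $v^\flat(t)\in\R_{>0}\,(1-p\sigma)^{-1}\ell$.

iii) Let $\Lambda\subset U^m_{\Q_p}$ be a lattice. Let $g\in G(\BB)$ have specialization $g_0$ and satisfy $g(\Lambda\otimes\Ok_\LL)=t(\Lambda\otimes\Ok_\LL)$. Then the Dieudonn\'e module of the reduction of $A_{s,\Lambda}$ is $\eta g_0(\Lambda\otimes\Ok_L)$.
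\end{prop}

\begin{proof}
Write $\Ainf=W(\Ok_{C^\flat})$. Let $K\subset C$ be a finite Galois extension of $\Q_p$ splitting $T$, with uniformizer $\pi$. There is a unique homomorphism $N_\lambda:\Res_{K/\Q_p}\Gm\to T$ which sends the cocharacter indexed by the inclusion $K\subset C$ to $\lambda$.

The ring $\Ok_K\otimes_{\Z_p}\Ainf$ is a product over the embeddings of the residue field of $K$. Let $\xi$ be the element equal to $\pi-[\pi^\flat]$ at the natural embedding and to $1$ at the others. There is $\varpi\in\Ok_K\otimes\Ainf$, invertible in $\Ok_K\otimes W(C^\flat)$, with
$$\sigma(\varpi)=\sigma(\xi)\varpi.$$
This is the Lubin--Tate period. It is found by successive approximation modulo powers of $\pi$, each step being a monic equation over $\Ok_{C^\flat}$.

For all $n$ we have $\varpi=\xi\,\sigma^{-1}(\xi)\cdots\sigma^{1-n}(\xi)\,\sigma^{-n}(\varpi)$. Apply $\tau\otimes\theta$, where $\tau:K\to C$ is an embedding and $\theta:\Ainf\to\Ok_C$ is Fontaine's map. For large $n$ the last factor is non-zero modulo $\pi$. The factor $\sigma^{-i}(\xi)$ goes to $1$ or to $\tau(\pi)-\pi^{1/p^i}$, and it vanishes only if $i=0$ and $\tau$ is the inclusion. Since $\xi_{dR}=\pi-[\pi^\flat]$ is a uniformizer of $B_{dR}^+$, we get
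\begin{equation}\label{dR}
N_\lambda(\varpi)\in\lambda(\xi_{dR})\,T(B_{dR}^+).
\end{equation}

Put $t=N_\lambda(\varpi)^{-1}$ and $\beta=N_\lambda(\sigma\xi)$. These lie in $T(\LL)_0$, and $t=\beta\sigma(t)$. From the definition of $\xi$, the vector $v^\flat(\beta)$ is a positive multiple of $\ell$. This gives ii). Likewise, if $b\in T(L)$ is the image under $N_\lambda$ of the specialization of $\sigma\xi$, then $v(b)=\ell$.

The module $U\otimes\BB$ with Frobenius $\beta\sigma$ is a Breuil--Kisin--Fargues module up to isogeny. Its \'etale realization is $tU_{\Q_p}$, which we identify with $U_{\Q_p}$ by $t$. By (\ref{dR}) its $B_{dR}^+$-lattice is then $\lambda(\xi_{dR})(U\otimes B_{dR}^+)$. The Hodge filtration of $A_s$ is defined by $\lambda$, so this is also the lattice $H^1_{dR}(A_s)\otimes B_{dR}^+$. By Fargues' theorem \cite[Theorem 4.28]{BMS} and the comparison theorems of \cite[\S14]{BMS}, we obtain an isomorphism
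$$U\otimes\BB\xrightarrow\sim H^1_{\Ainf}(A_s)[1/p].$$
It respects the tensors and the action of $T$, since it does so on \'etale realizations. Its specialization is the required $\eta$, and $b_\eta=b$.

Finally $\BB\cap W(C^\flat)=\Ainf$. So the free module $H^1_{\Ainf}(A_{s,\Lambda})$ is the intersection of $U^m\otimes\BB$ with $t(\Lambda\otimes\Ok_\LL)$. Under the hypothesis of iii) this is $g(\Lambda\otimes\Ainf)$, and specializing proves iii).
\end{proof}

\begin{prop}\label{global}
If $\bar\lambda$ is $r$-good for $j_s$, then there is a parahoric $\rmK_p'$ such that the reduction $x'$ of $s$ at level $\rmK_p'\rmK^p$, and its isogeny to $x$, are defined over $k$.
\end{prop}

\begin{proof}
By Lemma \ref{formal} i), $\ell=\sigma\bar\lambda$ is $r$-good. Let $y$ and $g_0$ be as in Definition \ref{good}, and take $\rmK_p'=\G_y^\circ(\Z_p)$. By Lemma \ref{descent} it suffices to show that $\Lat_{x'}$ is $\Phi$-stable, since $\varepsilon_{x'}=\varepsilon_x$.

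There is a lattice $\Lambda\subset U_{\Q_p}^m$ such that the stabilizer of $\Lambda\otimes\Ok_L$ in $G(L)$ is $\G_y(\Ok_L)$. To find it, embed the building of $G$ in that of $GL(U)$ by \cite{La}, and take the direct sum of one period of the lattice chain attached to $y$. The group scheme $\G_y$ acts on $\Lambda$.

Let $\eta$ and $t$ be as in Proposition \ref{period}, and $g$ as in Definition \ref{good} 2). Then $g^{-1}t\in\G_y(\Ok_\LL)$. So Proposition \ref{period} iii) and Theorem \ref{models} iii) give
$$\Lat_{x'}\subset\eta g_0\,\G_y(\Ok_L).$$
We have $\Phi(\eta g_0)=\eta\,c\,\sigma^r(g_0)$, where $c=\gamma^{-1}b_\eta\sigma(b_\eta)\cdots\sigma^{r-1}(b_\eta)$. Since $v(\gamma)=r\ell^\diamond$, Definition \ref{good} 1) applies to $c$. Hence $\eta g_0\,\G_y(\Ok_L)$ is $\Phi$-stable.

It remains to pass from $\G_y$ to $\G_y^\circ$. By Lang's theorem there is $\eta_x\in\Lat_x$ fixed by $\Phi$. Choose $\eta'=\eta_xh\in\Lat_{x'}$. Then $\Phi(\eta')=\eta'n$ with $n=h^{-1}\sigma^r(h)$, and we have shown that $n\in\G_y(\Ok_L)$. Both $b_{\eta_x}$ and $b_{\eta'}=h^{-1}b_{\eta_x}\sigma(h)$ have Kottwitz invariant $\sigma\mu$ in $\pi_1(G)_I$. So $\kappa_G(h)$ is fixed by $\sigma$, and $\kappa_G(n)=0$. Thus $n\in\G_y^\circ(\Ok_L)$.
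\end{proof}

\subsection{}We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main} ii)]
Let $\eta_x\in\Lat_x$ be fixed by $\Phi$ and put $b=b_{\eta_x}$. In this trivialization
\begin{equation}\label{norm}
\gamma=b\,\sigma(b)\cdots\sigma^{r-1}(b).
\end{equation}

Assume $(*)$. The simple factors of $G_{ad}$ on which $\mu$ is non-trivial are quasi-split, and we apply Theorem \ref{KMS} ii) to them. Since $[b]\in B(G,\{\mu\})$, the cocharacter $\nu$ is trivial on the other factors, and agrees with the Galois average of $\mu$ on $G/G_{der}$. Hence $\Omega$ contains an element $\lambda_0$. By \S\ref{special} we also get a $\Q_p$-embedding $T\to G$.

The element $\delta=\kappa_T(\gamma)$ has image $r\nu$ in $V$. By (\ref{norm}) its image in $\pi_1(G)_I$ is $\sum_{i=1}^r\sigma^i\mu=\sum_{i=0}^{r-1}\sigma^i\mu$. So $\lambda_0$ is $r$-integral. Let $\lambda\in\Omega$ be given by Theorem \ref{local}, and let $s$ be the special point attached to $\lambda$. Then $\bar\lambda$ is $r$-good for $j_s$, and Proposition \ref{global} applies.

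Now let $k=\F_p$ and let $G$ be arbitrary. The trivialization $\eta_x$ embeds $T$ in $G$ over $\Q_p$, and $b=\gamma\in T(\Q_p)$. Let $F/\Q_p$ be a finite unramified extension over which $G$ is quasi-split and the maximal $L$-split subtorus of $T$ is split. The set $\Adm(\{\mu\})$ is $\sigma$-stable and depends only on $G_L$. So \cite{He}, applied to $G_F$, shows that $[\gamma]\in B(G_F,\{\mu\})$. For the Frobenius of $F$, the Newton cocharacter of $\gamma$ is $v(\gamma)=\nu$, and $T_F$ is a maximal torus of $J_\gamma$. Theorem \ref{KMS} ii) gives $\lambda\in\{\mu\}$ whose average under the Galois group of $F$ is $\nu$. By the choice of $F$ this says $\bar\lambda=\nu$. Hence $\lambda\in\Omega$ and $\sigma\bar\lambda=\bar\lambda$. We conclude by Lemma \ref{formal} iii) and Proposition \ref{global}.
\end{proof}

\begin{remark}\label{bound}
Suppose only that $\Omega\neq\emptyset$, which holds for every quasi-split $G$. A lift of $\sigma^r$ to the Galois group of $E$ permutes $\Omega$. So by Lemma \ref{formal} iii) and Proposition \ref{global}, the conclusion of Theorem \ref{main} ii) holds over an extension of $k$ whose degree is at most the number of Weyl conjugates of $\mu$. This is the analogue of enlarging $k$ until the residual reflex condition holds. Theorem \ref{sharp} iii) shows that this bound can be attained when $(*)$ fails.
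\end{remark}

\section{Counterexamples}

\subsection{}The examples are modeled on the abelian surface with multiplication by $\Q(\zeta_5)$ in \cite{CCO}. The use of inertia in the next lemma is similar to that in \cite{KLSS}; see also \cite{Ji}.

\begin{lemma}\label{stable}
Let $Y$ be a $p$-divisible group of height $h>1$ over the ring of integers of a finite extension of $L$, with an action of $\Q_{p^h}$ up to isogeny. Suppose its CM type $\psi:\Z/h\to\{0,1\}$ is not invariant under any non-zero translation. Then $\Z_{p^h}$ acts on the special fiber of $Y$.
\end{lemma}

\begin{proof}
After extending the base we can write $Y=Y'/Z$, where $Z$ is finite flat and $Y'$ is the $p$-divisible group over $\Ok_L$ of type $\psi$ with an action of $\Z_{p^h}$. The group $\Gal(\overline L/L)$ acts on the Tate module of $Y'$ through the reflex norm. So some $\tau$ in it acts by $z=\prod_i\sigma^{-i}(\zeta)^{\psi(i)}$, where $\zeta$ is a root of unity of order $p^h-1$. Then $zZ=\tau Z$ has the same special fiber as $Z$, and so $z$ acts on the special fiber of $Y$. Comparing base $p$ digits of exponents, the hypothesis on $\psi$ shows that $z$ has $h$ distinct conjugates. Hence $\Z_p[z]=\Z_{p^h}$.
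\end{proof}

In this situation the Dieudonn\'e module is a sum $\bigoplus_{i\in\Z/h}M_i$ of eigenspaces, and we put $d_i=\dim M_i/\varphi M_{i-1}\in\{0,1\}$. If the special fiber and the action descend to $\F_{p^r}$, then
\begin{equation}\label{periodic}
d_{i+r}=d_i.
\end{equation}

\subsection{}We prove Theorem \ref{sharp} i) and ii) together. Let $\mathrm F$ be a totally real cubic field in which $p=\mathfrak p_1\mathfrak p_2$, with $\mathfrak p_i$ of residue degree $i$. Let $m=3$ if $p\neq3$ and $m=4$ if $p=3$. Let $\zeta\in\Z_{p^4}$ have order $p^2+1$. For $r\equiv2\bmod4$ choose $a\in\Ok_{\mathrm F}$ with
$$a\equiv1\bmod\mathfrak p_1,\qquad a\equiv p^{r/2}(\zeta+\zeta^{-1})\bmod\mathfrak p_2^{r/2+1},\qquad a\equiv p^r+1\bmod m^2.$$
The modulus has norm $O(p^r)$, so we may take all conjugates of $a$ to be $O(p^{r/3})$. For large $r$, a root $\gamma$ of $X^2-aX+p^r$ is then a Weil number. It generates a CM field $\mathrm N=\mathrm F(\gamma)$ with
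$$\mathrm N\otimes\Q_p=\Q_p\times\Q_p\times\Q_{p^4}.$$
The valuations of $\gamma$ in these factors are $0$, $r$ and $r/2$. The last congruence, with $p^r\equiv1\bmod m$, gives $\gamma\equiv1\bmod m$.

Exactly one $p$-adic embedding of $\mathrm N$ makes $\gamma$ a unit, so every power of $\gamma$ generates $\mathrm N$. By \cite{Ta} there is an abelian threefold $A$ over $k=\F_{p^r}$ with Frobenius $\gamma$ and geometric endomorphism algebra $\mathrm N$.

We modify $A$ by a $k$-isogeny so that it defines a point of the Hilbert modular variety of $\mathrm F$. At $\mathfrak p_1$ any Dieudonn\'e lattice over $k$ will do. The $\mathfrak p_2$-part of the isocrystal is a sum of four lines $D_i$ for $\Q_{p^4}$, and has slope $1/2$. Choose a lattice $M_0\subset D_0$, and put $M^+=M_0\oplus p^{-1}\varphi^2M_0$ and $M^-=\varphi M^+$. Then $\varphi M^-=pM^+$, and both lattices are stable under $\Phi=\gamma^{-1}\varphi^r$. Choose a $\Phi$-stable lattice $M'$ strictly between $pM^+$ and $M^+$. Then $M'\oplus M^-$ is an $\Ok_{\mathrm F}$-stable Dieudonn\'e lattice over $k$ of signature $(1,1)$.

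Because of the signature, a polarization has the same valuation on $M'$ and on $M^-$. After scaling by a totally positive element of $\mathrm F$ it therefore has degree prime to $p$. Let $\rmK^p$ be the principal congruence subgroup of level $m$ of an $\Ok_{\mathrm N}$-stable lattice in the prime-to-$p$ Tate module. It is neat and contains $\gamma$. We obtain a $k$-point $x$ of hyperspecial level for the group $\{g\in\Res_{\mathrm F/\Q}GL_2\mid\det g\in\Gm\}$, and likewise for $GSp_6$.

Suppose $x'$ is $k$-isogenous to $x$ and is the reduction of a special point $s$. Here $x'$ has any parahoric level in the Hilbert case, and hyperspecial level in the Siegel case. The endomorphism algebra of $A_s$ embeds in $\mathrm N$, so it equals $\mathrm N$. Choose a lattice $\Lambda\subset U_{\Q_p}$ stable under the parahoric group scheme, which is $\Ok_{\mathrm F}$-stable in the Hilbert case and self-dual in the Siegel case. By Theorem \ref{models} iii) and Lemma \ref{descent}, the reduction of $A_{s,\Lambda}$ descends to $k$.

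Let $Y$ be the quotient of the connected part of $A_{s,\Lambda}[p^\infty]$ by its multiplicative part. It has height $4$, and its CM type satisfies $\psi(i)+\psi(i+2)=1$. So Lemma \ref{stable} applies, and (\ref{periodic}) gives $d_0=d_2$. On the other hand $d_0+d_2=1$. In the Hilbert case this is because $\Z_{p^2}$ acts on $Y$ with signature $(1,1)$. In the Siegel case it is because the polarization puts $M_i$ and $M_{i+2}$ in perfect duality. This contradiction proves i) and ii).

\subsection{}For Theorem \ref{sharp} iii), let $\mathrm E$ be an imaginary quadratic field in which $p$ is inert. Let $\mathcal E$ be an elliptic curve over $k=\F_{p^2}$ with Frobenius $-p$, and embed $\mathrm E$ in its endomorphism algebra. Let $\mathrm E$ act on $\mathcal E^n$ by this embedding on one factor and by its conjugate on the others. With the product polarization and a principal level structure of level $p+1$, this is a $k$-point $x$ of hyperspecial level for $GU(1,n-1)$.

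The group $I_x$ is a group of unitary similitudes in $n$ variables, in which $\gamma=-p$ is central. Since $n$ is odd, $I_{x,\Q_p}$ has a maximal torus spanning the field $\Q_{p^{2n}}$. By weak approximation there is a maximal torus $T\subset I_x$ with this property.

Suppose the conclusion of Theorem \ref{main} ii) holds over the extension of $k$ of degree $N$, with special point $s$. Let $Y=A_{s,\Lambda}[p^\infty]$, where $\Lambda$ is stable under $\Ok_{\mathrm E}$ and under the parahoric group scheme. The CM type of $Y$ takes the value $1$ once on one parity class of $\Z/2n$ and $n-1$ times on the other. As $n\geq3$, Lemma \ref{stable} applies.

Since $\Ok_{\mathrm E}$ acts on $Y$, the $d_i$ have the same signature. So in one parity class there is exactly one $i$ with $d_i=1$. By (\ref{periodic}) we have $d_{i+2N}=d_i$, and hence $n$ divides $N$. This completes the proof of Theorem \ref{sharp}.\qed

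\end{document}
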